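\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=2.3cm]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Cov}{{\mathbb C}{\rm ov}}
\newcommand{\Var}{{\mathbb V}{\rm ar}}
\newcommand{\dd}{{\rm d}}
\newcommand{\e}{{\rm e}}
\allowdisplaybreaks

\begin{document}

\title{The correlation function of a queue with Gaussian input}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(Q_t)_{t\in{\mathbb R}}$ be the stationary workload of a queue whose input is a Gaussian process with stationary increments. It has been conjectured that the workload inherits the memory of the input: for fractional Brownian input with Hurst parameter $H\neq\frac12$, the covariance of $Q_0$ and $Q_t$ should be asymptotically proportional to $t^{2H-2}$.

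We prove this conjecture and identify the constant. More generally, (i)~the workload correlation is non-negative and non-increasing whenever the covariance density of the input is non-increasing; (ii)~for a class of inputs that includes all those with a regularly varying covariance density, the ratio of the workload covariance to that density tends to an explicit positive limit; (iii)~for positively correlated inputs with exponentially decaying memory, the decay rate is the smaller of that of the input and that of the busy period, so that proportionality can fail. For fractional Brownian input we also obtain exact asymptotics for the dependence between overflow events.
\end{abstract}

\maketitle

\section{Introduction}
A buffer receives a random input and is drained at a constant rate. We study how long its stationary content $(Q_t)_{t\in{\mathbb R}}$ remembers the past, as measured by
\[c(t):=\Cov(Q_0,Q_t),\qquad r(t):=c(t)/c(0).\]

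For L\'evy input much is known. Ott \cite{OTT} proved for the M/G/1 queue that $r(\cdot)$ is non-negative, non-increasing and convex, and \cite{EM,GM} extended this to spectrally one-sided input by means of transforms. Berkelmans, Cichocka and Mandjes \cite{BCM} then covered all L\'evy inputs without any transform. Their argument rests on two facts: $Q_t$ is a non-decreasing function of an earlier workload $Q_s$, and $Q_s$ has the same law as $Q_0$ and as an independent copy of $Q_0$. A rearrangement inequality turns these facts into inequalities for $c(\cdot)$. Kella and Mandjes \cite{KM} carried the method over to stochastically monotone Markov processes. For Markov additive input, \cite{BCM} also observes that the tail of $c(\cdot)$ can be dictated either by the busy period or by the memory of the background process.

Much less is known for Gaussian input, a standard model for traffic with long memory \cite{NOR,MAN}. Its main example is fractional Brownian motion ({\sc fbm}) with Hurst parameter $H\in(0,1)$. In this setting the workload is in general not Markovian, and even its marginal law is unknown. Two questions arise.
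\begin{itemize}
\item[$\circ$] Does the workload inherit the memory of the input? This is one of the three open problems put forward by D\c{e}bicki and Mandjes \cite{DM}. For {\sc fbm} with $H\neq\frac12$ the conjectured answer is that $c(t)$ is asymptotically proportional to $t^{2H-2}$.

\noindent The closest earlier work is by Es-Saghouani and Mandjes \cite{EM2}. They replace the covariance by a ratio of overflow probabilities, and find that its logarithmic asymptotics under a many-sources scaling reflect the memory of the input. In contrast, Mandjes, Norros and Glynn \cite{MNG} show that the {\sc fbm} queue approaches stationarity at the much faster speed $\exp(-\vartheta t^{2-2H})$, on a logarithmic scale. To our knowledge, the order of magnitude of $c(t)$ itself has not been determined for any $H\neq\frac12$.

\vspace{1mm}
\item[$\circ$] Which of the three structural properties survive? The proof in \cite{BCM} conditions on the future input, which is harmless only if that input is independent of the past.
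\end{itemize}

We answer both questions for {\sc fbm}, as special cases of results for general Gaussian input. For standard {\sc fbm} and drain rate $\mu$ we prove that, as $t\to\infty$,
\begin{equation}\label{HEAD}
c(t)\sim \frac{H^3(2H-1)}{(1-H)^2}\left(\frac{\E\,Q_0}{\mu}\right)^2t^{2H-2}\qquad (H\neq\tfrac12).
\end{equation}
The function $r(\cdot)$ is non-negative and non-increasing precisely when $H\geqslant\frac12$, and convex only when $H=\frac12$.

For the monotonicity of $r(\cdot)$, the approach is that of \cite{BCM}: we compare the workload with identically distributed versions of itself, using the monotonicity of the reflection map. In Section \ref{S2} we write the rearrangement step as a pathwise inequality. For L\'evy input its right-hand side has mean zero, whereas for Gaussian input Slepian's comparison gives that mean the correct sign. For the asymptotics, in Section \ref{S3} we interpolate between the input and an independent copy, which expresses $c(t)$ through two identically distributed busy-period ages. The Gaussian tools involved are classical, and our formula is a two-time version of Chatterjee's formula for the variance of a Gaussian maximum \cite{CHA}. Sections \ref{S4} and \ref{S5} derive the tail behavior, and Section \ref{S6} treats examples.

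\section{Gaussian input: structural properties of correlation function}\label{S2}
\subsection{Model and notation}
Let $(X_t)_{t\in{\mathbb R}}$ be a centered Gaussian process with stationary increments, continuous paths and $X_0=0$. Put $v(t):=\Var\,X_t$. Throughout we assume:

\vspace{1mm}
\noindent{\bf (A)} {\it The function $v$ is positive and twice continuously differentiable on $(0,\infty)$. As $t\to\infty$, the covariance density $R(t):=\frac12v''(t)$ tends to $0$, and $v(t)=O(t^{2-\eta})$ for some $\eta\in(0,2)$.}
\vspace{1mm}

Standard {\sc fbm} has $v(t)=t^{2H}$ and $R(t)=H(2H-1)t^{2H-2}$. The letters $C$ and $\kappa$ denote positive constants that may change from line to line.

For compact intervals $I,J$, let $X(I)$ be the increment of $X$ over $I$, and let $\Gamma(I,J):=\Cov(X(I),X(J))$. This is continuous in the endpoints, and by Cauchy--Schwarz
\begin{equation}\label{CS}|\Gamma(I,J)|\leqslant C(1+|I|)(1+|J|).\end{equation}
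If $I$ lies strictly to the left of $J$, then
\begin{equation}\label{GR}\Gamma(I,J)=\int_I\int_JR(w-u)\,\dd w\,\dd u.\end{equation}
By splitting intervals it follows that $R\geqslant0$ implies $\Gamma(I,J)\geqslant0$ for all $I,J$.

Fix the drain rate $\mu>0$, and define
\[Y_{s,t}:=X_t-X_s-\mu(t-s),\qquad Q_t:=\sup_{s\leqslant t}Y_{s,t}.\]
The process $(Q_t)$ is stationary and has finite moments (Lemma \ref{LTAIL} below). For $s\leqslant t$,
\begin{equation}\label{FLOW}Q_t=\Phi_{s,t}(Q_s),\qquad \Phi_{s,t}(a):=\max\Big\{a+Y_{s,t},\ \sup_{s\leqslant u\leqslant t}Y_{u,t}\Big\}.\end{equation}
Note that $\Phi_{s,t}(a)$ is non-decreasing in $a$.

Call a functional $D(X)$ {\it increasing on $S\subset{\mathbb R}$} if it is an almost sure limit of non-decreasing Lipschitz functions of finitely many increments $X(I)$, with $I\subset S$. Restricting suprema to finite grids shows that $Q_t$ is increasing on $(-\infty,t]$, and that $\Phi_{s,t}(a)$ is increasing on $[s,t]$. We use the following form of Slepian's comparison (cf.\ \cite{KAH}), whose proof is recalled in the appendix.

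\begin{lemma}\label{LSL}
Let $(X^1,X^2)$ and $(\tilde X^1,\tilde X^2)$ be jointly Gaussian pairs of processes, each of the four being distributed as $X$. Let $D_i$ be increasing on $S_i$, for $i=1,2$. Suppose that
\[\Cov(X^1(I),X^2(J))\leqslant\Cov(\tilde X^1(I),\tilde X^2(J))\quad\mbox{for all }I\subset S_1,\ J\subset S_2.\]
Then, for all $x$ and $y$,
\[\P\big(D_1(X^1)>x,\,D_2(X^2)>y\big)\leqslant\P\big(D_1(\tilde X^1)>x,\,D_2(\tilde X^2)>y\big).\]
\end{lemma}

\subsection{Positivity and monotonicity}
The structural result holds already at the level of the joint distribution.

\begin{theorem}\label{T1}
Suppose that $R$ is non-increasing on $(0,\infty)$. Then, for all $x,y\geqslant0$,
\[t\mapsto\P(Q_0>x,Q_t>y)-\P(Q_0>x)\,\P(Q_0>y)\]
is non-negative and non-increasing on $[0,\infty)$. The same is true of $r(\cdot)$.
\end{theorem}

{\it Proof}: (A)~Since $R$ decreases to $0$, we have $\Gamma\geqslant0$. Apply Lemma \ref{LSL} with $D_1=Q_0$ and $D_2=Q_t$, with $X^1,X^2$ independent, and with $\tilde X^1=\tilde X^2=X$. This gives non-negativity.

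(B)~Let $0\leqslant s\leqslant t$, and put $A:=1_{\{Q_s>x\}}$ and $B:=1_{\{Q_0>x\}}$. We claim that
\begin{equation}\label{REARR}(B-A)\,1_{\{Q_t>y\}}\leqslant(B-A)\,1_{\{\Phi_{s,t}(x)>y\}}.\end{equation}
If $B-A=1$, then $Q_s\leqslant x$, so that $Q_t\leqslant\Phi_{s,t}(x)$ by (\ref{FLOW}). If $B-A=-1$, then $Q_s>x$, so that $Q_t\geqslant\Phi_{s,t}(x)$. In both cases (\ref{REARR}) follows.

The indicator on the right of (\ref{REARR}) depends only on the increments in $[s,t]$. Apply Lemma \ref{LSL} with $D_1=Q_0$ and $D_2=\Phi_{s,t}(x)$, with $X^1=X^2=\tilde X^2=X$, and with $\tilde X^1_u=X_{s+u}-X_s$. Then $D_1(\tilde X^1)=Q_s$. The hypothesis of the lemma is that $\Gamma(I,J)\leqslant\Gamma(I+s,J)$ for $I\subset(-\infty,0]$ and $J\subset[s,t]$. It holds by (\ref{GR}) and continuity, because $R$ is non-increasing. The right-hand side of (\ref{REARR}) therefore has non-positive mean, and so
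\[\P(Q_0>x,Q_t>y)\leqslant\P(Q_s>x,Q_t>y)=\P(Q_0>x,Q_{t-s}>y).\]

(C)~Integrating the function in the statement over $x,y\geqslant0$ gives $c(t)$.\hfill$\Box$

\begin{remark}{\em
For L\'evy input, $A$ and $B$ are identically distributed and independent of $\Phi_{s,t}$. The right-hand side of (\ref{REARR}) then has mean zero, and one recovers the monotonicity proved in \cite{BCM,KM}. In Theorem \ref{T1} this equality has become an inequality, so that no Markov property is needed.}\hfill$\diamond$
\end{remark}

\section{Gaussian input: busy-period ages and preliminaries}\label{S3}
This section relates $c(t)$ to the ages of the busy periods in progress at times $0$ and $t$. Define
\[\bar\tau_t:=\sup\{s\geqslant0:Y_{t-s,t}\geqslant0\}.\]

\begin{lemma}\label{LTAIL}
We have $\P(\bar\tau_0>u)\leqslant C\exp(-\kappa u^\eta)$, and $Q_0$ has finite moments of all orders. Almost surely, $s\mapsto Y_{t-s,t}$ has a unique maximizer $\tau_t\in[0,\bar\tau_t]$ on $[0,\infty)$.
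\end{lemma}

{\it Proof}: The processes $(X_0-X_{-s})_{s\geqslant0}$ and $(X_s)_{s\geqslant0}$ have the same law, so we may work with the latter. If $X_s\geqslant\mu s$ for some $s>u$, then $\sup_{[n,n+1]}X\geqslant\mu n$ for some integer $n\geqslant\lfloor u\rfloor$. For $u\geqslant1$ and $\varepsilon\in(0,1)$, this gives
\begin{equation}\label{UB}
\P(\bar\tau_0>u)\leqslant\sum_{n\geqslant\lfloor u\rfloor}\left\{\exp\left(-\frac{(1-\varepsilon)^2\mu^2n^2}{2v(n)}\right)+\P\Big(\sup_{[0,1]}X\geqslant\varepsilon\mu n\Big)\right\}.
\end{equation}
By Fernique's theorem the last probability is at most $C\exp(-\kappa n^2)$. Assumption (A) now yields the tail bound.

On $\{n\leqslant\bar\tau_0<n+1\}$ we have $Q_0\leqslant\sup_{[-n-1,0]}|X|$, and this supremum has $L^p$ norm $O(n+1)$. Cauchy--Schwarz then gives the moments of $Q_0$.

A maximizer exists by continuity. For uniqueness we use \cite[Lemma 2.6]{KP}: a continuous Gaussian process on a $\sigma$-compact metric space, whose increments between distinct points have positive variance, almost surely does not attain its supremum twice.\hfill$\Box$

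\vspace{2mm}
We call $\tau_t$ the {\it age} at time $t$, and write $\tau:=\tau_0$. Since $\P(X_1>\mu)>0$, we have $\E\,\tau>0$.

Let $X'$ be an independent copy of $X$. For $\rho\in[0,1]$ put
\[X^\rho:=\rho X+\sqrt{1-\rho^2}\,X',\]
which is again distributed as $X$. Let $\tau^\rho_t$ be the age at time $t$ in the queue fed by $X^\rho$. The key point is that $\tau^\rho_t$ has the law of $\tau$, for every $\rho$ and $t$. Finally, set
\[G_t(u,w):=\Gamma([-u,0],[t-w,t]).\]

\begin{lemma}\label{LREP}
For all $t\geqslant0$,
\[c(t)=\int_0^1\E\,G_t(\tau,\tau^\rho_t)\,\dd\rho.\]
Moreover, $\Cov(Q_t,X(J))=\E\,\Gamma([t-\tau,t],J)$ for every interval $J$.
\end{lemma}

{\it Proof}: We use the Gaussian covariance identity \cite{HPS}. If $N,N'$ are independent standard normal vectors and $F_1,F_2$ are Lipschitz, then
\begin{equation}\label{HPS}\Cov(F_1(N),F_2(N))=\int_0^1\E\,\big\langle\nabla F_1(N),\nabla F_2\big(\rho N+\sqrt{1-\rho^2}\,N'\big)\big\rangle\,\dd\rho.\end{equation}
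Let $Q^{(n)}_t$ be the maximum of $Y_{t-s,t}$ over the grid $s\in\{k2^{-n}:0\leqslant k\leqslant n2^n\}$. Its maximizer $\tau^{(n)}_t$ is almost surely unique, because $v>0$.

Write the finitely many increments involved as $X(I)=\langle b_I,N\rangle$, so that $\langle b_I,b_J\rangle=\Gamma(I,J)$. Then $Q^{(n)}_t$ is a maximum of affine functions of $N$, and its gradient is almost surely $b_I$ with $I=[t-\tau^{(n)}_t,t]$. Hence (\ref{HPS}) gives the first formula, with workloads and ages replaced by their grid versions.

Now let $n\to\infty$. We have $Q_t^{(n)}\uparrow Q_t$ and $\tau_t^{(n)}\leqslant\bar\tau_t$. Every limit point of $\tau_t^{(n)}$ is a maximizer, so $\tau^{(n)}_t\to\tau_t$ almost surely. The same holds for $X^\rho$. By (\ref{CS}) and Lemma \ref{LTAIL}, dominated convergence applies.

The second formula is obtained in the same way, with $F_2$ linear.\hfill$\Box$

\begin{lemma}\label{LIND}
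Fix $\rho\in[0,1]$. As $t\to\infty$, the pair $(\tau,\tau^\rho_t)$ converges in distribution to a pair of independent copies of $\tau$.
\end{lemma}

{\it Proof}: First consider the grid versions, for fixed $n$. They are almost surely continuous functions of two Gaussian vectors whose marginal laws do not depend on $t$. The cross-covariances have the form $\rho\,\Gamma(I,J+t)$, and tend to $0$ by (\ref{GR}) and (A). So the grid ages are asymptotically independent.

As $n\to\infty$, each grid age converges in probability to the true age. This convergence is uniform in $t$, because the law of the difference does not depend on $t$. The claim follows.\hfill$\Box$

\section{Gaussian input: inheritance of memory}\label{S4}
The next theorem is our main result. Its conditions express that $R$ varies slowly compared with the tail of the age. The sign of $R$ plays no role.

\begin{theorem}\label{T2}
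Let $\alpha\geqslant0$ and $t_0>0$, and let $\omega:[0,\infty)\to[1,\infty)$ be non-decreasing. Suppose that $R(t)\neq0$ for $t\geqslant t_0$, and that
\begin{itemize}
\item[(i)] $R(t-s)/R(t)\to\e^{\alpha s}$ as $t\to\infty$, for every $s\in{\mathbb R}$;
\item[(ii)] $|R(t')|\leqslant|R(t)|\,\omega(|t-t'|)$ for all $t,t'\geqslant t_0$;
\item[(iii)] $\E\big((1+\tau)^2\omega(\tau)\big)<\infty$.
\end{itemize}
Then
\[\lim_{t\to\infty}\frac{c(t)}{R(t)}=\E\left(\int_0^\tau\e^{-\alpha u}\,\dd u\right)\,\E\left(\int_0^\tau\e^{\alpha u}\,\dd u\right)\in(0,\infty).\]
In particular, if $|R|$ is regularly varying at infinity, then
\begin{equation}\label{RV}c(t)\sim(\E\,\tau)^2\,R(t).\end{equation}
\end{theorem}

{\it Proof}: (A)~We begin with a bound that is uniform in $t$. Put $W(u):=(1+u)^2\omega(u)$. Take $t\geqslant t_0$ and $u,w\geqslant0$, and let $M:=\max\{u,w\}$.

If $w\leqslant t-t_0$, then by (\ref{GR})
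\begin{equation}\label{GT}G_t(u,w)=\int_0^u\int_0^wR(t+u'-w')\,\dd w'\,\dd u'.\end{equation}
All arguments of $R$ are at least $t_0$ and lie within distance $M$ of $t$. So (ii) gives $|G_t(u,w)|\leqslant M^2\omega(M)|R(t)|$.

If $w>t-t_0$, then (ii) gives $|R(t_0)|\leqslant|R(t)|\,\omega(M)$, while (\ref{CS}) gives $|G_t(u,w)|\leqslant C(1+M)^2$. In both cases, therefore,
\[\left|\frac{G_t(u,w)}{R(t)}\right|\leqslant C\,W(M)\leqslant C\,\big(W(u)+W(w)\big).\]
The variables $W(\tau)$ and $W(\tau^\rho_t)$ have one and the same law, which is integrable by (iii). It follows that the family $G_t(\tau,\tau^\rho_t)/R(t)$, indexed by $t\geqslant t_0$ and $\rho\in[0,1]$, is uniformly integrable, whatever the dependence between the two ages.

(B)~Let $\phi_\alpha(u):=\int_0^u\e^{\alpha u'}\dd u'$. Fix $K>0$. For large $t$, (\ref{GT}) shows that
\[\sup_{u,w\leqslant K}\left|\frac{G_t(u,w)}{R(t)}-\phi_{-\alpha}(u)\phi_\alpha(w)\right|\leqslant\int_0^K\!\!\int_0^K\left|\frac{R(t+u-w)}{R(t)}-\e^{\alpha(w-u)}\right|\dd w\,\dd u.\]
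This tends to $0$ by (i), (ii) and dominated convergence. Together with Lemma \ref{LIND}, it shows that $G_t(\tau,\tau_t^\rho)/R(t)$ converges in distribution to $\phi_{-\alpha}(\tau)\phi_\alpha(\tau')$, where $\tau'$ is an independent copy of $\tau$.

By (A) the means converge as well, and they are bounded uniformly in $\rho$. Integrating over $\rho$ and using Lemma \ref{LREP} gives the stated limit. It is finite by (A), and positive because $\E\,\tau>0$.

(C)~Suppose that $|R|$ is regularly varying with index $-\lambda\leqslant 0$. Being continuous, $R$ eventually has constant sign, so (i) holds with $\alpha=0$. For large $t_0\geqslant1$ and $t,t'\geqslant t_0$, Potter's bounds give
\[|R(t')/R(t)|\leqslant2\max\{t'/t,\,t/t'\}^{\lambda+1}\leqslant2(1+|t-t'|)^{\lambda+1}.\]
Thus (ii) holds with a polynomially growing $\omega$, and (iii) follows from Lemma \ref{LTAIL}.\hfill$\Box$

\vspace{2mm}
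Under long-range dependence, (\ref{RV}) also determines the fluctuations of time averages. The next result is in the spirit of Taqqu's reduction principle \cite{TAQ}, here for a functional of the entire past.

\begin{theorem}\label{T3}
Suppose that $R$ is eventually positive and regularly varying with index $2H-2$, where $H\in(\frac12,1)$. Then, as $T\to\infty$,
\[\E\left(\int_0^T(Q_t-\E\,Q_0)\,\dd t-(\E\,\tau)\,X_T\right)^2=o(v(T)).\]
In particular, $v(T)^{-1/2}\int_0^T(Q_t-\E\,Q_0)\,\dd t$ is asymptotically normal with variance $(\E\,\tau)^2$.
\end{theorem}

{\it Proof}: We have $v(T)=2\int_1^T(T-t)R(t)\,\dd t+O(T)$, and $\int_1^\infty R(t)\,\dd t=\infty$. Hence (\ref{RV}) gives
\[\Var\int_0^TQ_t\,\dd t=2\int_0^T(T-t)\,c(t)\,\dd t\sim(\E\,\tau)^2v(T).\]
For $u\geqslant0$,
\[\int_0^T(X_t-X_{t-u})\,\dd t=uX_T-\int_0^u(X_T-X_{T-s})\,\dd s-\int_0^uX_{-s}\,\dd s,\]
and the last two integrals have $L^2$ norm at most $C(1+u)^2$. Take the covariance with $X_T$ and integrate $u$ against the law of $\tau$. By the second formula of Lemma \ref{LREP},
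\[\Cov\left(\int_0^TQ_t\,\dd t,X_T\right)=(\E\,\tau)\,v(T)+O\big(\sqrt{v(T)}\big).\]
Expanding the square gives the claim.\hfill$\Box$

\section{Gaussian input: light-tailed case}\label{S5}
We now locate the point at which inheritance breaks down. In this section we assume that $R\geqslant0$ on $(0,\infty)$, and that
\begin{equation}\label{LT}\lim_{t\to\infty}\frac1t\log R(t)=-\alpha\quad\mbox{for some }\alpha\in(0,\infty],\end{equation}
with $\log0=-\infty$. Then $v$ is convex and $v'$ is bounded above, so $v(t)/t\to\sigma^2\in(0,\infty)$. Put $\beta:=\mu^2/(2\sigma^2)$. The following standard large-deviations estimate is proved in the appendix.

\begin{lemma}\label{LAGE}
As $t\to\infty$, we have $t^{-1}\log\P(\tau>t)\to-\beta$.
\end{lemma}

\begin{theorem}\label{T4}
If $R\geqslant0$ and $(\ref{LT})$ holds, then
\[\lim_{t\to\infty}\frac1t\log c(t)=-\min\{\alpha,\beta\}.\]
\end{theorem}

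{\it Proof}: (A)~For the upper bound, fix $0<\gamma<\min\{\alpha,\beta\}$, so that $R(t)\leqslant C\e^{-\gamma t}$ for $t\geqslant1$. Let $M:=\max\{u,w\}$. Use (\ref{GT}) if $w\leqslant t-1$, and (\ref{CS}) otherwise. In both cases
\[G_t(u,w)\leqslant C(1+M)^2\e^{-\gamma(t-M)}.\]
By Lemmas \ref{LREP} and \ref{LAGE},
\[c(t)\leqslant2C\,\e^{-\gamma t}\,\E\big((1+\tau)^2\e^{\gamma\tau}\big)=O(\e^{-\gamma t}).\]

(B)~For the lower bound, note that $\{\tau>u\}$ coincides almost surely with the event
\[\sup_{s\geqslant u}Y_{-s,-u}+\inf_{0\leqslant s\leqslant u}Y_{-u,-s}>0,\]
whose left-hand side is an increasing functional. The increments of $X$ and $X^\rho$ have cross-covariances $\rho\,\Gamma\geqslant0$. Comparing with an independent pair in Lemma \ref{LSL} thus gives
\[\P(\tau>u,\,\tau^\rho_t>w)\geqslant\P(\tau>u)\,\P(\tau>w).\]
Since $\Gamma\geqslant0$, the function $G_t$ is non-negative and non-decreasing in both arguments. Lemma \ref{LREP} now yields
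\[c(t)\geqslant G_t(u,w)\,\P(\tau>u)\,\P(\tau>w).\]
Taking $u=1$ and $w=t+1$, we have $G_t(u,w)\geqslant v(1)$, so that $c(t)\geqslant\e^{-\beta t+o(t)}$. If $\alpha<\infty$, then taking $u=w=1$ and using (\ref{GT}) gives $c(t)\geqslant\e^{-\alpha t+o(t)}$.\hfill$\Box$

\begin{remark}{\em
If $\alpha>\beta$, then $c(t)$ is exponentially larger than $R(t)$. Some condition like (iii) in Theorem \ref{T2} is therefore unavoidable. The competition between $\alpha$ and $\beta$ is the Gaussian counterpart of the one found in \cite{BCM} for Markov additive input. We do not obtain exact asymptotics when $\alpha\geqslant\beta$.}\hfill$\diamond$
\end{remark}

\section{Gaussian input: examples}\label{S6}
We first settle the two questions of the introduction for {\sc fbm}, and then refine the answer to the first one. The last example shows both regimes of Theorem \ref{T4} within one model.

\subsection{Fractional Brownian motion}
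Let $v(t)=t^{2H}$. We write $Q_0^{\mu}$ when the drain rate matters. By self-similarity,
\begin{equation}\label{SC}Q_0^{\mu}\stackrel{\rm d}{=}\mu^{-H/(1-H)}\,Q_0^{1}.\end{equation}

\begin{theorem}\label{T5}
For $H\neq\frac12$ the asymptotics $(\ref{HEAD})$ hold. The function $r(\cdot)$ is non-negative if and only if $H\geqslant\frac12$, non-increasing if and only if $H\geqslant\frac12$, and convex if and only if $H=\frac12$.
\end{theorem}

{\it Proof}: (A)~Let $m(\mu):=\E\,Q_0^\mu$. For every $\nu>0$ we have $Q_0^{\nu}\geqslant Q_0^\mu-(\nu-\mu)\tau$, so $-\E\,\tau$ is a subgradient of $m$ at $\mu$. By (\ref{SC}), $m$ is differentiable, and hence
\[\E\,\tau=-m'(\mu)=\frac{H}{1-H}\,\frac{\E\,Q_0}{\mu}.\]
Substituting this into (\ref{RV}) proves (\ref{HEAD}).

(B)~For $H\geqslant\frac12$, Theorem \ref{T1} shows that $r(\cdot)$ is non-negative and non-increasing. For $H=\frac12$, convexity is part of \cite[Thm.\ 1]{BCM}. For $H<\frac12$, (\ref{HEAD}) shows that $c(t)$ tends to $0$ through negative values, which rules out all three properties.

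(C)~Let $H>\frac12$. By (\ref{FLOW}), $|Q_t-Q_0|\leqslant\sup_{0\leqslant u\leqslant t}|Y_{u,t}|$. Therefore, as $t\downarrow0$,
\[c(0)-c(t)=\tfrac12\E(Q_t-Q_0)^2=O(t^{2H})=o(t).\]
A convex function with right derivative $0$ at the origin is non-decreasing. Since $c(0)>0$ and $c(t)\to0$, the function $c(\cdot)$ is not convex.\hfill$\Box$

\subsection{Overflow events under fractional Brownian input}
The decay $t^{2H-2}$ governs arbitrary bounded functions of the workload, with a power-saving error term. This gives exact asymptotics, without any scaling, for the overflow probabilities considered in \cite{EM2}.

\begin{theorem}\label{T6}
Let $H\neq\frac12$ and $\delta<\min\{1,2-2H\}$. For bounded Borel $f$, the derivative $a_f:=-\frac{\dd}{\dd\mu}\E f(Q_0^\mu)$ exists. Uniformly over Borel $f,g$ with $|f|,|g|\leqslant1$, as $t\to\infty$,
\[\Cov(f(Q_0),g(Q_t))=R(t)\,\big(a_fa_g+O(t^{-\delta})\big).\]
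In particular, $p(x):=-\frac{\dd}{\dd x}\P(Q_0>x)$ exists for all $x>0$, and for $x,y>0$
\[\lim_{t\to\infty}\frac{\P(Q_0>x,Q_t>y)-\P(Q_0>x)\P(Q_0>y)}{t^{2H-2}}=\frac{H^3(2H-1)}{(1-H)^2\mu^2}\,x\,p(x)\,y\,p(y).\]
\end{theorem}

{\it Proof}: (A)~We first estimate the dependence between two distant windows. Write $\|\cdot\|$ for the norm in $L^2(\P)$. For a step function $h$ put $X(h):=\int h\,\dd X$. The spectral representation of {\sc fbm} reads
\[\|X(h)\|^2=k_H\int|\hat h(\lambda)|^2|\lambda|^{1-2H}\,\dd\lambda,\]
with $k_H>0$. For smooth $\varphi$ with compact support, Plancherel and Cauchy--Schwarz give
\[\Big|\int h\varphi\Big|\leqslant C\|X(h)\|\left(\int|\hat\varphi(\lambda)|^2|\lambda|^{2H-1}\dd\lambda\right)^{1/2}\leqslant C\|X(h)\|\,\big(\|\varphi\|_{L^1}+\|\varphi'\|_{L^2}\big).\]
Let $L\geqslant1$ be an integer. Take $\varphi(u)=u^j\chi(u/L)$, where $\chi$ is a fixed smooth function that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. For $h$ supported in $[-L,0]$ we obtain
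\begin{equation}\label{MOM}\Big|\int u^jh(u)\,\dd u\Big|\leqslant CL(4L)^j\,\|X(h)\|,\qquad j=0,1,\ldots.\end{equation}
Let ${\mathscr H}_L$ be the closed linear span of the increments of $X$ in $[-L,0]$. By the case $j=0$, there is a unique $Z_L\in{\mathscr H}_L$ with $\E(Z_LX(h))=\int h$ for all such $h$, and $\|Z_L\|\leqslant CL$.

Let $h,k$ be supported in $[-L,0]$, and let $t\geqslant16L$. Denote the shift of a random variable by $t$ time units by $\theta_t$. Then
\[\E\big(X(h)\,\theta_tX(k)\big)=\iint h(u)k(w)R(t+w-u)\,\dd w\,\dd u.\]
Expand $R(t+z)=R(t)\sum_n\binom{2H-2}{n}(z/t)^n$, where $|\binom{2H-2}{n}|\leqslant n+1$. By (\ref{MOM}) and the binomial theorem,
\[\Big|\iint h(u)k(w)(w-u)^n\,\dd w\,\dd u\Big|\leqslant CL^2(8L)^n\|X(h)\|\,\|X(k)\|.\]
Summing over $n\geqslant1$ and extending by continuity, we find for all $\xi,\zeta\in{\mathscr H}_L$ that
\begin{equation}\label{RANK}\big|\E(\xi\,\theta_t\zeta)-R(t)\,\E(\xi Z_L)\,\E(\zeta Z_L)\big|\leqslant C|R(t)|\,L^3t^{-1}\|\xi\|\,\|\zeta\|.\end{equation}
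In particular, the maximal correlation $\varrho$ between ${\mathscr H}_L$ and $\theta_t{\mathscr H}_L$ is at most $C|R(t)|L^2$.

(B)~Next we truncate. Let $|f|\leqslant1$, and define
\[f_L:=f\Big(\max_{0\leqslant s\leqslant L}Y_{-s,0}\Big),\qquad a_{f,L}:=\E(f_LZ_L).\]
By Lemma \ref{LTAIL},
\[\|f(Q_0)-f_L\|\leqslant2\,\P(\bar\tau_0>L)^{1/2}\leqslant C\exp(-\kappa L^{2-2H}).\]
This bound is locally uniform in $\mu$, because $\bar\tau_0$ is non-increasing in $\mu$.

Tilting $\P$ by $\exp(\varepsilon Z_L-\varepsilon^2\|Z_L\|^2/2)$ adds the drift $\varepsilon$ to $X$ on $[-L,0]$. This amounts to lowering $\mu$ by $\varepsilon$, and so $a_{f,L}=-\frac{\dd}{\dd\mu}\E f_L$.

The variable $Z_{L+1}-Z_L$ is orthogonal to ${\mathscr H}_L$, and hence independent of it. Consequently
\[|a_{f,L+1}-a_{f,L}|=\big|\E\big((f_{L+1}-f_L)Z_{L+1}\big)\big|\leqslant CL\exp(-\kappa L^{2-2H}).\]
So $a_{f,L}$ converges faster than any power of $L$, uniformly in $f$ and locally uniformly in $\mu$. Since $\E f_L\to\E f(Q_0)$, the derivative $a_f$ exists and equals the limit. It is bounded uniformly in $f$.

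(C)~Let $\xi$ and $\zeta$ be the orthogonal projections of $f_L$ and $g_L$ on ${\mathscr H}_L$. Then $\|\xi\|,\|\zeta\|\leqslant1$, $\E(\xi Z_L)=a_{f,L}$ and $\E(\zeta Z_L)=a_{g,L}$.

We use the following standard fact \cite[Chapters 4 and 10]{JAN}: if two subspaces of a Gaussian space have maximal correlation $\varrho$, then their $n$-th Wiener chaoses have maximal correlation at most $\varrho^n$. Chaoses of different orders are orthogonal, so
\[|\Cov(f_L,\theta_tg_L)-\E(\xi\,\theta_t\zeta)|\leqslant\varrho^2.\]
Combined with (\ref{RANK}), this gives
\[\Cov(f_L,\theta_tg_L)=R(t)\Big(a_{f,L}\,a_{g,L}+O\big(L^3t^{-1}+|R(t)|L^4\big)\Big).\]
Choose $L=\lceil t^\varepsilon\rceil$ with $\varepsilon>0$ small. The errors from (B) are then smaller than any power of $1/t$, and the first claim follows.

Finally, take $f=1_{(x,\infty)}$. By (\ref{SC}), differentiability of $\P(Q_0^\mu>x)$ in $\mu$ implies differentiability in $x$, and $a_f=H\,x\,p(x)/((1-H)\mu)$.\hfill$\Box$

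\subsection{Integrated Ornstein--Uhlenbeck input}
Let $R(t)=\e^{-\alpha t}$ with $\alpha>0$. By Theorem \ref{T1}, $r(\cdot)$ is non-negative and non-increasing. Here $\sigma^2=2/\alpha$, so that $\beta=\alpha\mu^2/4$. The tail behavior thus changes at $\mu=2$.
\begin{itemize}
\item[$\circ$] If $\mu>2$, then $\alpha<\beta$. By Lemma \ref{LAGE}, Theorem \ref{T2} applies with $\omega(s)=\e^{\alpha s}$, and
\[c(t)\sim\alpha^{-2}\,\big(1-\E\,\e^{-\alpha\tau}\big)\big(\E\,\e^{\alpha\tau}-1\big)\,\e^{-\alpha t}.\]
\item[$\circ$] If $\mu<2$, then Theorem \ref{T4} gives $t^{-1}\log c(t)\to-\alpha\mu^2/4$. The workload now has strictly longer memory than the input.
\end{itemize}

\section*{Appendix}
{\it Proof of Lemma \ref{LSL}}: Let $(U,V)$ collect finitely many increments of $X^1$ in $S_1$ and of $X^2$ in $S_2$. Let $(\tilde U,\tilde V)$ be the corresponding vectors for $(\tilde X^1,\tilde X^2)$, realized independently of $(U,V)$. For $s\in[0,1]$ put
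\[(U^s,V^s):=\sqrt{1-s}\,(U,V)+\sqrt s\,(\tilde U,\tilde V).\]
Let $f,g$ be smooth and non-decreasing, and bounded together with their first two derivatives. The covariances within each block do not depend on $s$. Gaussian integration by parts therefore gives
\[\frac{\dd}{\dd s}\E\big(f(U^s)g(V^s)\big)=\sum_{i,j}\big(\Cov(\tilde U_i,\tilde V_j)-\Cov(U_i,V_j)\big)\,\E\big(\partial_if(U^s)\,\partial_jg(V^s)\big)\geqslant0.\]
Hence $\E(f(U)g(V))\leqslant\E(f(\tilde U)g(\tilde V))$. By mollification this extends to all bounded non-decreasing Lipschitz $f,g$.

Apply it to bounded non-decreasing Lipschitz functions $\psi_1,\psi_2$ of the approximations of $D_1,D_2$, and pass to the limit in these approximations. Then let $\psi_1\uparrow1_{(x,\infty)}$ and $\psi_2\uparrow1_{(y,\infty)}$.\hfill$\Box$

\vspace{2mm}
{\it Proof of Lemma \ref{LAGE}}: The upper bound follows from $\tau\leqslant\bar\tau_0$ and (\ref{UB}), on letting $\varepsilon\downarrow0$.

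For the lower bound we may regard $\tau$ as the maximizer of $X_s-\mu s$ over $s\geqslant0$. Fix $\varepsilon>0$ and put $T:=(1+\varepsilon)t$. Write $X_s=k_sX_T+Z_s$, where $Z$ is independent of $X_T$ and
\[k_s=\frac{v(s)+v(T)-v(T-s)}{2v(T)}=\frac sT+o(1),\]
uniformly in $s\in[0,T]$. Lemma \ref{LTAIL} holds for every drain rate and also for $-X$, so $X_s/s\to0$ almost surely. It follows that $\sup_{s\leqslant T}|Z_s|/t\to0$ in probability.

Consider the event that
\[(\mu+\varepsilon)T\leqslant X_T\leqslant(\mu+2\varepsilon)T\quad\mbox{and}\quad\sup_{s\leqslant T}|Z_s|\leqslant\tfrac12\varepsilon^2t.\]
On this event, for all $s\leqslant t$ and for large $t$,
\[(X_T-\mu T)-(X_s-\mu s)\geqslant\varepsilon(T-s)-\tfrac12\varepsilon^2t-o(t)>0,\]
so that $\tau>t$. By independence, the event has probability $\exp(-(\mu+\varepsilon)^2T/(2\sigma^2)+o(t))$. Letting $\varepsilon\downarrow0$ completes the proof.\hfill$\Box$

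\end{document}
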